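\documentclass[10pt,twoside]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\go}{\mathord{\mapsto}}
\newcommand{\qed}{\mbox{ }\hfill $\Box$\vspace{2ex}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{Cycles and triangles in graphs on the ordinals $\om^{\om^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce relations $\om^{\om^n}\to(\om^{\om^n},H)^2$, for finite graphs $H$, to scheduling problems on finite words. We deduce the relation for every finite $n\ge1$ and every cycle $H$ other than the triangle. For the triangle and $n=3$, the least open case of Erd\H{o}s's problem on partition ordinals, we obtain a partial result only. We eliminate all interlacing patterns whose outer parts have no two adjacent segments above the lowest level, and we give a decidable sufficient condition for the full relation.
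\end{abstract}

\section{Introduction}

For an ordinal $\alpha$ and a finite graph $H$ write $\alpha\to(\alpha,H)^2$ if every graph on $\alpha$ has an independent set of order type $\alpha$ or a subgraph isomorphic to $H$. Let $C_m$ be the cycle of length $m$. Erd\H{o}s asked for which countable $\alpha$ the relation holds with $H=C_3$, see \cite{HL}.

Specker \cite{Sp} proved it for $\om^2$ and refuted it for $\om^k$, $3\le k<\om$. Chang \cite{Ch} proved it for $\om^\om$, see also \cite{La}. By Galvin and Larson \cite{GL}, every countable example above $\om^2$ has the form $\om^{\om^\beta}$. The work of Schipperus \cite{Sch} and Darby \cite{Da}, surveyed in \cite{HL}, shows that the relation holds if $\beta$ is a sum of one or two indecomposable ordinals and fails if its Cantor normal form has four or more summands. The case of three summands, beginning with $\om^{\om^3}$, is open.

In this theory ordinals are represented by finite trees, and two trees interlace according to a {\it pattern}, a finite word of levels. The negative results exhibit a pattern that occurs in every set of full order type but cannot be shared by all three pairs of a triple. Jiang \cite{J} studies the existence of such triples for three levels by means of an automaton with three cursors. That paper treats all patterns of at most $17$ letters by computer. For arbitrary length it treats, apart from a residual family, the patterns with $s=\si_0$ and $s'=\rho_0$ in the notation of Section \ref{trianglesec}.

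The existence of a triple for each single pattern does not immediately give a partition relation, because the patterns of the edges of a graph may become longer as one moves up the ordinal. Theorem \ref{transfertheo} shows that a uniform bound on the number of {\it runs} in the triple is enough. It holds for every $n$ and $H$, and has the following consequences.
\begin{enumerate}
\item We have $\om^{\om^n}\to(\om^{\om^n},C_m)^2$ for $1\le n<\om$ and all $m\ge4$ (Corollary \ref{cyclecor}). The interest lies in odd $m$ and $n\ge3$. For $n\ge4$ the triangle is therefore the only cycle for which the relation fails.
\item Every triangle-free graph on $\om^{\om^3}$ has a subset of full order type in which no edge has a {\it separated} pattern (Theorem \ref{separatedtheo} and Corollary \ref{trianglecor}). Separated patterns may have any length, and $s=\si_0$, $s'=\rho_0$ are not required.
\item For each $K$ it is decidable whether all patterns can be realized by triangles with $K$ runs. A positive answer for a single $K$ implies $\om^{\om^3}\to(\om^{\om^3},C_3)^2$ (Corollary \ref{decidecor}).
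\end{enumerate}
We do not decide the relation $\om^{\om^3}\to(\om^{\om^3},C_3)^2$ itself.

The tree representation, the game between an Architect and a Builder, and the use of the Erd\H{o}s--Milner theorem come from \cite{Sch,HL}. The cursor formulation in Section \ref{trianglesec} agrees with that of \cite{J} up to indexing.

\section{Patterns and schedules}

\subsection{Preliminaries}

We use the following theorem of Erd\H{o}s and Milner \cite{EM}. For countable $\mu$ and finite $\ell$, every graph on $\om^{1+\mu\cdot\ell}$ has an independent set of type $\om^{1+\mu}$ or a clique of size $2^\ell$.

A {\it tree of height $0$} is a sequence consisting of one positive integer. A {\it tree of height $h+1$} is a strictly increasing sequence $\langle m\rangle^\frown\tau_1{}^\frown\cdots{}^\frown\tau_m$, where $m\ge1$ and the $\tau_i$ are trees of height $h$. We read it as the list of labels of an ordered tree in preorder; the label of an inner node is its number of children. The set $\B_n$ of trees of height $n$, ordered lexicographically, has type $\om^{\om^n}$, and we identify it with this ordinal. Fix $n\ge1$.

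Let $x,y\in\B_n$ have no common entry. The increasing enumeration of $x\cup y$ splits into maximal {\it segments} belonging alternately to $x$ and $y$. Call the pair {\it regular} if every segment other than the first of either tree begins with a leaf. The first and the last segment of each tree have {\it level} $n$. The level of any other segment is the height of the least common ancestor of its first leaf and the first leaf of the next segment of the same tree.

\begin{defi}
A {\it pattern} is a word $p_0\ldots p_r$ over $\{1,\ldots,n\}$ with $r\ge1$ and $p_0=p_1=p_{r-1}=p_r=n$. The pattern of a regular pair is the sequence of the levels of its segments.
\end{defi}

\subsection{Schedules}

Let $H$ be a finite graph without isolated vertices. We call its vertices {\it players}.

\begin{defi}
A {\it schedule} is a finite sequence of {\it moves}, each consisting of a player and a level in $\{1,\ldots,n\}$, such that
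\begin{enumerate}
\item every player moves, and its first and last moves have level $n$, and
\item between two moves of a player some neighbour of that player moves.
\end{enumerate}
To form the {\it projection} to an edge, delete the moves of all other players and replace each maximal sequence of moves of one player by its largest level. A schedule {\it realizes} a pattern if all its projections equal that pattern. A {\it run} is a factor in which two adjacent players alternate, or a single move. A pattern is {\it $(H,K)$-realizable} if it is realized by a concatenation of at most $K$ runs.
\end{defi}

When constructing schedules we may ignore condition 2. Two moves that violate it can be replaced by one move, at the earlier place and of the larger level. This changes no projection and adds no run.

\begin{lem}\label{cyclelem}
For $m\ge4$ every pattern $p_0\ldots p_r$ is $(C_m,4m)$-realizable. If $r$ is odd, this also holds for $m=3$.
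\end{lem}
{\bf Proof.} Write $\hat u$ for a move of $u$ of level $n$. Write $[u,v;k,l]$ for the run of $u$ and $v$ that starts with $u$ and has levels $p_k,\ldots,p_l$.
\\[2mm]
{\bf Case 1:} $r$ is odd. Let the cycle be $v_1\ldots v_m$. For $r=1$ take $\hat v_1\ldots\hat v_m$. Otherwise put $C(u,v):=[v,u;1,r-1]$ and take
\[\hat v_1\ldots\hat v_{m-2}\;C(v_{m-2},v_{m-1})\ldots C(v_1,v_2)\;C(v_1,v_m)\;\hat v_2\ldots\hat v_{m-2}\;[v_{m-1},v_m;2,r].\]
{\bf Case 2:} $r$ is even. Put $L(z;x,y):=[z,x;1,r-1]\,[z,y;1,r-1]$. For the cycle $x_1z_1\ldots x_kz_k$, $k\ge2$, take
\[\hat x_1\ldots\hat x_k\;L(z_1;x_1,x_2)\ldots L(z_k;x_k,x_1)\;\hat x_1\ldots\hat x_k.\]
For length $2k+1$ subdivide the edge $x_1z_1$ by a player $q$, and replace $L(z_1;x_1,x_2)$ by
\[\hat q\;L(z_1;q,x_2)\;[q,x_1;1,r-1].\]
In both cases each edge has one run of its own. In the projection to that edge, every other move of its two players falls into the first or the last segment of that player, and these segments have level $n$.
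\qed

\subsection{Skeletons}

Split a schedule with at most $K$ runs into at most $2K$ {\it pieces}, each a single move or a run of even length. Contract every piece of the second kind to its first two moves, and give each of them the largest level that its player has in the piece. The result, with its division into pieces, is a {\it skeleton} of the schedule. For given $H$, $K$ and $n$ there are finitely many skeletons.

A {\it break} of a player $u$ is the place between two consecutive moves of $u$. It is a {\it $v$-break} if the neighbour $v$ moves there. The {\it break tree} of $u$ is the ordered tree of height $n$ whose leaves are the breaks of $u$, such that two consecutive breaks have their least common ancestor at the level of the move between them. The root and the ancestors of $v$-breaks, including these breaks themselves, form the {\it $v$-subtree}. It is determined by the projection to $\{u,v\}$ and the order in which $u$ and $v$ start.

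The breaks that survive in the skeleton are called {\it anchors}. They span a copy of the break tree of $u$ in the skeleton. We give a {\it tag} to each node other than the root. If the node has an anchor below it, or is an anchor, its tag is the corresponding node for the skeleton. Otherwise all breaks below it lie inside one piece, and this piece is its tag.

The tags of nodes of a given height are linearly ordered by their places in the skeleton. Hence the list of children of a node is obtained from its lists of children in the $v$-subtrees by the following rule.
\begin{quote}
$(*)$ Order the children by their tags, and identify children that are tagged by the same node. Children tagged by the same piece occur for just one $v$, and keep their order.
\end{quote}

\begin{lem}[Recombination]\label{recombinationlem}
For each edge $e$ let $Z_e$ be a schedule with skeleton $S$. There is a schedule $Z$ with skeleton $S$ such that, for every edge $e=\{u,v\}$, the schedules $Z$ and $Z_e$ have the same projection to $e$ and the same tagged $v$-subtree for $u$.
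\end{lem}
{\bf Proof.} Expand every contracted piece of $S$ that belongs to an edge $e$ as in $Z_e$. A piece belonging to another edge involves at most one player of $e$. It contributes to the projection to $e$ only the largest level of this player, which is recorded in $S$. This proves the claim about projections.

Now consider the ancestor of height $h<n$ of a $v$-break of $u$. If the break is an anchor, the tag of this ancestor is determined by $S$. Otherwise the break lies inside a piece belonging to $e$. If all moves of $u$ in this piece before the break have level at most $h$, the tag is the ancestor of height $h$ of the preceding anchor. The same holds with ``after'' and the following anchor. If neither applies, the tag is the piece. So the tag depends only on $S$ and the piece, and these are the same in $Z$ and $Z_e$.
\qed

\section{Transfer theorem}

\begin{theo}\label{transfertheo}
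Let $G$ be a graph on $\B_n$ with no subgraph isomorphic to $H$, and let $K<\om$. There is a set $X\subseteq\B_n$ of type $\om^{\om^n}$ such that every edge of $G$ within $X$ is a regular pair whose pattern is not $(H,K)$-realizable.
\end{theo}
{\bf Proof.} We use a game in which two trees are written in preorder. One tree has the turn at any time, initially the first. All numbers chosen by the Builder increase.

When a root or a marked inner node is opened, the Architect announces a number $k$, which must be positive unless the node is a root. The Builder then chooses, one at a time, numbers $c_1<\ldots<c_k$ and the label of the node. The children with indices $c_1,\ldots,c_k$ become {\it marked}. At every other node the Builder just chooses the label.

The turn passes to the other tree when a tree is finished, and also when its next node is a marked leaf. That leaf is written when the turn returns. If the turn passes to a finished tree while the other is unfinished, the play ends and is void. Every play is finite. A play that is not void produces a regular pair whose segments, apart from the first of each tree, begin exactly at the marked leaves.

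Fix a nonprincipal ultrafilter $\D$ on $\om$, and define {\it good} positions by well-founded recursion. A final position is good if it is not void and its pair is an edge of $G$ with an $(H,K)$-realizable pattern. A position of the Architect is good if some announcement leads to a good position. A position of the Builder is good if the set of numbers leading to a good position belongs to $\D$.
\\[2mm]
{\bf Case 1:} The initial position is not good. Choose $1=m_0<m_1<\ldots$ such that $m_{i+1}$ leads to a position that is not good from every position of the Builder that is not good and whose numbers and announcements are all at most $m_i$. This is possible because there are only finitely many such positions.

We write trees in stages, using each of $m_1,m_2,\ldots$ once and in this order. Roots are {\it active}. Suppose that an active inner node is opened and $m_i$ is the last number used, with $i=0$ at the start. Then the next $m_i$ numbers are the indices of its active children, and the number after them is its label. Any other node receives the next number as its label and has no active children. A {\it stem} is the empty sequence or a partly written tree whose next node is an active leaf. At each stage we extend a copy of one stem until a further active leaf is reached or the tree is finished. We arrange that every stem is extended at infinitely many stages.

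For a nonempty stem, let $k_h$ be the number of active children of the ancestor of height $h$ of its next leaf that lie to the right of the path to this leaf. Its {\it rank} is $\xi:=\om^{n-1}k_n+\ldots+\om k_2+k_1$. If $\xi$ is a successor, the extensions of the stem have rank $\xi-1$. If $\xi$ is a limit, their ranks are smaller than $\xi$ and converge to it. The finished trees above one extension precede those above later extensions. By induction on $\xi$, the finished trees above the stem therefore have type at least $\om^\xi$.

The ranks of the extensions of the empty stem converge to $\om^n$. Since $G$ has no clique of size $|H|$, the Erd\H{o}s--Milner theorem yields independent sets $X_0<X_1<\ldots$ of finished trees, one above each of these extensions, whose union $X$ has type $\om^{\om^n}$.

Let $x\in X_i$ and $y\in X_j$ with $i<j$. They were written at disjoint sets of stages, so they form a regular pair. Mark the leaves that begin segments, together with their ancestors below the roots. All these nodes are active, and we obtain a play that produces $\{x,y\}$. Whenever the Builder chooses some $m_{l+1}$ in this play, all earlier numbers and announcements are at most $m_l$. So no position of the play is good, and $X$ is as required.
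\\[2mm]
{\bf Case 2:} The initial position is good. We construct a copy of $H$ in $G$, contrary to the assumption. Fix a strategy by which the Architect stays in good positions, and consider only plays that follow it.

Let $F$ be a function with finitely many values, defined on the final positions above some position. Extend $F$ to earlier positions by recursion, taking at a position of the Builder the value assumed on a set in $\D$. The Builder can keep the value of $F$ constant by choosing each number from a suitable set in $\D$. We then say that $F$ is {\it frozen}. Finitely many functions can be frozen at once while the position is kept good. We need to specify such functions only on good final positions, using a default value elsewhere.

For every $(H,K)$-realizable pattern fix a realizing schedule and its division into pieces. Freeze the skeleton of the schedule assigned to the final pattern, and let $S$ be its value. We write one tree for each player and conduct one play for each edge $\{u,v\}$. The first tree of this play belongs to whichever of $u,v$ moves first in $S$. At its end, the root and the marked nodes of the tree of $u$ form the $v$-subtree for the assigned schedule. The marked nodes thus carry tags, which are functions of the final position.

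A player $u$ writes only while it has the turn in all of its plays. When it opens an inner node, it collects the announcements from those plays in which the node is a root or is marked. In each of them the list of tags of the marked children of the node now has finitely many possible values, and we freeze it. We merge the frozen lists by $(*)$ and choose increasing indices for the members of the merged list. Each index counts as a move of the Builder in exactly those plays in which that child occurs. Every label is a move of the Builder in all plays of $u$. Each choice is subject to finitely many conditions from $\D$, so it can be made.

It remains to see that, until all trees are finished, some unfinished player has the turn in all of its plays. At any moment, complete each play separately, keeping it good and preserving all frozen values. Let $Z_e$ be the schedule assigned to the outcome for $e$, and let $Z$ be given by Lemma \ref{recombinationlem}. By $(*)$ and induction from the root, the nodes marked so far in the tree of $u$ agree with the break tree of $u$ in $Z$. Moreover, those marked in the play with $v$ are those of the $v$-subtree. So the portions of the tree of $u$ between marked leaves correspond to the moves of $u$ in $Z$, and each play orders the moves of its two players as $Z$ does. The player of the first move of $Z$ that has not yet been carried out therefore has the turn in all of its plays.

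Since all plays are finite, they all reach good final positions. The trees have distinct root labels and form a copy of $H$.
\qed

\section{Triangles for three levels}\label{trianglesec}

Let $n=3$, and let $H$ be the triangle with players $x,y,z$. By Lemma \ref{cyclelem} it remains to consider patterns $3w3$, where $w=w_0\ldots w_N$, $N$ is even and $w_0=w_N=3$.

\subsection{Cursors}

We move three cursors along $w$. The cursor $T$ belongs to the pair $xy$, the cursor $V$ to $xz$, and the cursor $U$ to $yz$. The first player of each pair owns the odd positions and the second owns the even positions.

When a player moves, each of its two cursors advances by one unless it already stands on a position of that player. The level of the move is the smaller of the two letters now under these cursors. A letter is {\it attained} on a cursor if a move of its level is made on it. A {\it solution} is a sequence of moves from $(T,V,U)=(i,0,0)$ to $(i',N,N)$, for some $i\le i'\le N$, such that each cursor attains every letter strictly between its initial and its final position.

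A solution gives a schedule realizing $3w3$ with four more runs. Before it put the run of $x,y$ with levels $3,w_0,\ldots,w_i$ and then $\hat z$. After it put $\hat z$ and then the run of $x,y$ with levels $w_{i'},\ldots,w_N,3$. Note also that the reversal of a schedule realizes the reversed pattern.

For a cursor $R$, the instruction $R\go p$ means that the owner of its present position moves, and then its two players alternate until $R$ stands at $p$. This is a run. During it each of the other cursors advances at most once and then rests. We call the resting positions the {\it caps}. Thus each of the two players has a cap, and the verifications below use three facts:
\begin{enumerate}
\item A letter $1$ is attained on arrival.
\item A letter of the run is attained if it is at most the letter at its owner's cap.
\item The letter at a cap is attained if the run contains a letter of the same owner that is at least as large.
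\end{enumerate}

\subsection{Separated words}

A position is {\it low} if its letter is $1$, {\it high} otherwise, and a {\it peak} if its letter is $3$. Let $p^-$ and $p^+$ be the nearest high positions before and after $p$. A {\it block} is a maximal sequence of successive high positions of equal parity. A high position {\it opens} its block if it is the first member, and {\it closes} it if it is the last.

Suppose that there is an odd peak, and let $t$ and $t'$ be the first and the last one. Let $s$ be the last even peak before $t$, and $s'$ the first even peak after $t'$. Let $\si_0$ be the last even peak before the first odd high position, and $\rho_0$ the first even peak after the last odd high position.

\begin{defi}
The word $w$, and the pattern $3w3$, are {\it separated} if there is no odd peak, or if any two adjacent high positions $p,p+1$ both lie strictly between the block of $t$ and the block of $t'$.
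\end{defi}

In particular, a word with no two adjacent high positions is separated. From now on let $w$ be separated and have an odd peak.

We call $(s,t)$ and $(t',s')$ the two {\it transitions}. For a transition $(i,j)$ let $u$ and $v$ be the owners of $i$ and $j$ on $T$. Let $P$ and $Q$ be the cursors of $uz$ and $vz$. The {\it trace} of the transition is the word of owners of the high positions in the open interval $(i,j)$. All these positions have letter $2$. Let $l$ be the last of them owned by $u$, if there is one.

The basic plan is to run $P$ with caps $T=i$, $Q=\si_0$, and then to run $Q$ with caps $T=j$, $P=\rho_0$. Its two ends are as follows; they make sense for any $i,j$.
\begin{itemize}
\item To {\it begin at $i$}, start with $T=i$ if $\si_0=0$. Otherwise start with $T=i-1$ and perform $Q\go\si_0$. The next run of $P$ has caps $i,\si_0$. The letter at $T=i$ has to be attained afterwards.
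\item To {\it finish at $j$}, perform $Q\go N$ with caps $j,\rho_0$, and then $P\go N$. The first run has to attain the letter at $T=j$. The second meets no odd high position.
\end{itemize}

\subsection{Passages}

A {\it passage} leads from a run of $P$ with caps $i,\si$ to a run of $Q$ with caps $j,\rho$. We need it for $\rho\in\{\rho_0,s'\}$, and for $\si=\si_0$ or an even high position $\si\le s$ that closes its block. Call $\si$ {\it plain} if it closes its block, and $\rho$ plain if it opens its block.

Let $a$ and $a'$ be the first and last members of the first odd block after $\si$, and let $b:=(a')^+$. Let $d$ and $d'$ be the first and last members of the last odd block before $\rho$, and let $c:=d^-$. The high positions in $(\si,a)$ and in $(d',\rho)$ have letter $2$. In the following lists, brackets show the caps in the order $T,P,Q$, with the running cursor omitted. The first instruction completes the given run of $P$.

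\begin{lem}\label{passagelem}
The following sequences are passages under the stated conditions.
\begin{itemize}
\item[\rm R1.] The trace is empty: $P\go\rho-1$; $T\go j\,[\rho-1,\si+1]$.
\item[\rm R2.] The trace is in $v^+$ and $\si$ is plain: $P\go\rho-2$; $Q\go a\,[i+1,\rho-2]$; $T\go j\,[\rho-1,a]$.
\item[\rm R3.] The trace is in $v^+$ and neither $\si$ nor $\rho$ is plain:\\
$P\go\rho^-$; $Q\go a-1\,[i+1,\rho^-]$; $P\go\rho-1\,[i+2,a-1]$; $T\go j\,[\rho-1,a]$.
\item[\rm R4.] The trace is in $u^+v^+$, neither $\si$ nor $\rho$ is plain, and $w_a=w_{d'}=2$:\\
$P\go d'-1$; $Q\go\si^+-1\,[i+1,d'-1]$; $T\go l\,[d',\si^+-1]$; $P\go\rho^-\,[l,\si^+]$;\\
$Q\go a\,[l+1,\rho^-]$; $T\go j-1\,[\rho^-+1,a]$; $P\go\rho\,[j-1,a+1]$.
\end{itemize}
Suppose now that both $u$ and $v$ occur in the trace and that $w_a=w_{d'}=2$. Then an entry from the next list, followed by an exit whose first run has the caps provided by that entry, is a passage. In {\rm E1--E3} we assume that $\si$ is not plain and that the block of $d$ has no peak.
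\begin{itemize}
\item[\rm E0.] $\si$ is plain; provides $[d',a]$: $P\go d'-1$; $Q\go a\,[i+1,d'-1]$.
\item[\rm E1.] The trace starts with $v$; provides $[d,a]$: $P\go c$; $Q\go a-1\,[i+1,c]$; $P\go d\,[i+2,a-1]$.
\item[\rm E2.] The trace starts with $u$; provides $[d',a]$:\\
$P\go c$; $Q\go a-2\,[i+1,c]$; $T\go i^+\,[c+1,a-2]$; $P\go d'\,[i^+,a-1]$.
\item[\rm E3.] The trace starts with $v$, $a<a'$, and the block of $a$ has no peak; provides $[d,a']$:\\
$P\go c$; $Q\go a-1\,[i+1,c]$; $P\go d-2\,[i+2,a-1]$; $T\go i^+\,[d-2,a]$; $Q\go a'\,[i^+,d-1]$.
\end{itemize}
In {\rm X1--X4} we assume that $\rho$ is not plain and that the blocks of $a$ and $d$ have no peaks.
\begin{itemize}
\item[\rm X0.] $\rho$ is plain: $T\go j-1\,[d',a]$; $P\go\rho\,[j-1,a+1]$.
\item[\rm X1.] $T\go j-2\,[d',a']$; $Q\go b\,[j-2,d'+1]$; $P\go\rho\,[j-1,b]$.
\item[\rm X2.] The trace ends with $v$:\\
$T\go j^-\,[d',a]$; $Q\go b-1\,[j^-,d'+1]$; $T\go j-1\,[d'+2,b-1]$; $P\go\rho\,[j-1,b]$.
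\item[\rm X3.] The trace ends with $u$ and $d<d'$:\\
$T\go l\,[d,a']$; $P\go d'\,[l,a'+1]$; $T\go j-2\,[d',a'+2]$; $Q\go b\,[j-2,d'+1]$; $P\go\rho\,[j-1,b]$.
\item[\rm X4.] The trace starts and ends with $v$, $a<a'$ and $d<d'$:\\
$T\go l\,[d,a]$; $P\go d'\,[l,a+1]$; $T\go l^+\,[d',a+2]$; $Q\go a'$; $T\go j-2$; $Q\go b$; $P\go\rho\,[j-1,b]$.
\end{itemize}
\end{lem}
{\bf Proof.} By separation, at least two low positions lie between any two of the successive blocks involved. It follows that the listed caps are the correct resting positions, and that all caps written with an offset, other than high letters explicitly discussed below, are low. In each run, the letters before its last position are at most the letters at the corresponding caps. We check the high letters that serve as caps or end a run.

In R2 and R3 the letter at $a$ is attained against the peak $j$. In R4 the letters at $d'$, $\si^+$ and $a$ are attained against $l$, $\rho^-$ and $j^-$, respectively, and the letter at $\rho^-$ against $\si^+$. The letter at $\rho^-$ in R3 and the letter at $c$ in E1--E3 belong to the given run of $P$. In E2 and E3 the letter at $i^+$ is attained against $d'$ and $a$, respectively.

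The caps provided by an entry have letter $2$. They are attained in that entry or in the first run of the exit, because both players occur in the trace. For X4, and for X3 after E1, we use here that a high position of $v$ precedes $l$. The same is true for X3 after E0 or E2, since there the trace ends with $u$. In X1--X4 the letter at $b$ is attained against the peak $\rho$.

In X4 the position $a+2$ may be high, and is then attained against $l^+$. During the three instructions without brackets, $P$ advances from $d'$ to at most $d'+3<\rho$. Only $d'+3$ can be high, and it is then attained against $b$.
\qed

\subsection{Solving separated words}

\begin{lem}\label{residuelem}
After reversing $w$ if necessary, one of the following holds.
\begin{enumerate}
\item For some transition $(i,j)$ a solution is obtained by beginning at $i$, using a passage with $\si=\si_0$ and $\rho=\rho_0$, and finishing at $j$.
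\item The position $\si_0$ is not plain, both traces start with $v$, and for each transition there is a passage from every plain $\si$ considered below, namely $s$ or the last member of the block of $\si_0$, to $\rho_0$.
\end{enumerate}
\end{lem}
{\bf Proof.} Let $\si=\si_0$ and $\rho=\rho_0$. Whenever Lemma \ref{passagelem} supplies a passage we obtain a solution, since the letters at $T=i$ and $T=j$ are attained against odd peaks of $P$ and $Q$. We also use the reversals of R2 and R3. By R1 we may assume that both traces are nonempty.
\\[2mm]
{\bf Case 1:} $\si_0$ and $\rho_0$ are plain. Then $w_a=w_{d'}=2$, as otherwise a trace would be empty. Use R2, its reversal, or E0 with X0.
\\[2mm]
{\bf Case 2:} Exactly one is plain, say $\rho_0$. The reversal of R2 handles a trace in $u^+$. So let $v$ occur in both traces. Then $w_a=2$, and the block of $d$ has no peak. If a trace starts with $u$, use E2 with X0. Otherwise the second alternative holds, by R2 or by E0 with X0.
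\\[2mm]
{\bf Case 3:} Neither is plain. By R3 and its reversal we may assume that both players occur in both traces, so that $w_a=w_{d'}=2$. By R4 we may assume that in each trace some $v$ precedes some $u$. Then the first odd blocks after $\si_0$ and after $s$ have no peak, and neither does the block of $d$.

If a trace starts with $u$ and ends with $v$, use E2 with X2. If it starts with $v$ and ends with $u$, use E1 or E3 according as $a=a'$ or not, followed by X1 or X3 according as $d=d'$ or not. If it starts and ends with $v$, use E1 with X2 when $d=d'$, and E1 with X4 when $a<a'$ and $d<d'$.

A trace that starts and ends with $v$ is thus left only if $a=a'$ and $d<d'$. By reversal, a trace that starts and ends with $u$ is left only if $a<a'$ and $d=d'$. These conditions exclude each other. After a reversal, both traces therefore start and end with $v$, and E0 with X2 gives the second alternative.
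\qed

\begin{theo}\label{separatedtheo}
Every separated pattern is $(C_3,30)$-realizable.
\end{theo}
{\bf Proof.} The case $N=0$ is trivial. If there is no odd peak, let $j$ be the first odd high position, or $j:=1$ if there is none. Start with $T=j^-$ and perform $U\go N-1$; $T\go j$; $V\go N$.

Otherwise we may assume the second alternative of Lemma \ref{residuelem}. Let $a_0$ and $d_0$ be the first and last odd high positions. The positions $s$ and $t'$ close their blocks, and $\si_0$ does not. Hence $a_0<s$, and there is an even high position in $(t',s')$.
\\[2mm]
{\bf Case 1:} $s$ is the only peak in its block. Let $g$ be the last odd high position before $s$. Begin at $g$, with $V$ running. If $s$ opens its block, perform $V\go s-1$; $T\go s$. Otherwise perform
\[V\go s^-;\quad U\go a_0;\quad T\go s-1;\quad V\go s.\]
The letter at $T=g$ is attained against $V=g$. In the displayed sequence, the high letters of $U$ in $(\si_0,a_0)$ have cap $s^-$, and those of $T$ in $(g,s)$ have cap $a_0$. Now $U$ runs with caps $T=V=s$, which are attained against $U=t$ and $U=s$. Use the passage for $(s,t)$ with $\si=s$, and finish at $t$.
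\\[2mm]
{\bf Case 2:} The block of $s$ has a peak $s^*<s$, and $t'$ is the only peak in its block. Start with $T=i$, the last even high position before $t'$. If $t'$ opens its block, perform $U\go s-1$; $T\go t'$. Otherwise perform
\[U\go s^*;\quad V\go\si_0;\quad U\go s^-;\quad V\go a_0;\quad T\go t'-1;\quad U\go s.\]
In the first four runs $z$ has caps $0,s^*,\si_0,s^-$, and $T$ advances to at most $i+3\le i^+$. The high letters of $T$ in $(i,t')$ are attained against $a_0$. Now $V$ runs with caps $T=t'$, $U=s$, which are attained against $V=t$ and $V=s$. Use the passage for $(t',s')$ with $\si=s$, and finish at $s'$.
\\[2mm]
{\bf Case 3:} The block of $t'$ has an earlier peak. Let $j$ be the last such peak, and let $h$ close the block of $\si_0$. Let $e$ close the block of the last even peak before $t'$. Either $e=s$, and we start with $T=j$; or $e>t$, and we begin at $j$ with $V$ running. Perform
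\[\begin{array}{ll}
V\go e;\quad U\go h-1;\quad T\go t' &\mbox{if }j^+=t',\\
V\go e;\quad U\go h-2;\quad V\go e^+;\quad T\go t' &\mbox{otherwise.}
\end{array}\]
The cap $e$ suffices for the run of $U$: either $e$ is a peak, or $U$ already stood at $\si_0$. In the second line the high letters of $T$ in $(j,t')$ are attained against $e^+$, and $e^+$ is attained against $t'$.

Now $V$ runs with caps $T=t'$, $U=h$. There is no even peak in $(e,s')$. The caps are attained against $V=t'$ and against the first even high position after $t'$. We use a passage for $(t',s')$ with $\si=h$ and $\rho=s'$. Since $h$ is plain and the trace starts with $v$, it is given by R2, or by E0 followed by X0 or X2. If $s'=\rho_0$, finish at $s'$.

Otherwise $U$ now runs with caps $T=V=s'$. They are attained against $U=t$ and $U=s$, both before $U$ reaches $t'$. Let $k$ close the block of $s'$, and put $f:=k^+$. Then $f$ is odd and $w_f=2$.
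\\[2mm]
{\bf Subcase 3.1:} $s'$ is the only peak in its block. If $k=s'$, end with $U\go N-1$; $T\go f$; $V\go N$. Otherwise perform
\[U\go d_0-1;\quad V\go(s')^+-1;\quad T\go f-1;\quad U\go\rho_0\]
and finish at $f$. Here the high letters of $T$ in $(s',f)$ have cap $d_0$, and those of $U$ in $(d_0,\rho_0)$ have cap $(s')^+$. The letter at $V=(s')^+$ is attained against $\rho_0$.
\\[2mm]
{\bf Subcase 3.2:} The block of $s'$ has a peak $s''>s'$. Perform
\[U\go t'-1;\quad V\go(s')^+-1;\quad T\go k.\]
The run of $T$ has cap $U=t'$, which is attained against $s''$. The next run of $U$ has caps $T=k$, $V=(s')^+$. If $(s')^+$ is a peak, end with $U\go N-1$; $T\go f$; $V\go N$.

Otherwise perform $U\go s'-1$; $T\go f$. The letter at $V=(s')^+$ is attained against an even high position in $(t',s')$. Now $V$ runs with caps $T=f$, $U=s'$, which are attained against $V=f$ and $V=s''$. Let $m$ be the first even high position after $f$. If $m=f^+$, end with $V\go N-1$; $T\go m$; $U\go N$. If not, perform $V\go d_0-1$; $U\go(s')^+-1$, and end with
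\[\begin{array}{ll}
T\go m-1;\quad V\go N;\quad U\go N &\mbox{if }\rho_0=N,\\
T\go m-3;\quad V\go\rho_0;\quad U\go s'';\quad V\go N;\quad U\go N &\mbox{if }\rho_0<N.
\end{array}\]
The run of $T$ passes the rest of the block of $f$ with cap $V=d_0$. In the runs after it $z$ has the caps $(s')^+,N$ in the first line, and $(s')^+,\rho_0,s'',N$ in the second. The positions $m-2,m-1$ are low by separation, and the last run has cap $T=m$.

The cases are exhaustive. Each solution has at most $26$ runs, and so each schedule has at most $30$.
\qed

\section{Partition relations}

\begin{cor}\label{cyclecor}
For $1\le n<\om$ and $m\ge4$ we have $\om^{\om^n}\to(\om^{\om^n},C_m)^2$.
\end{cor}
{\bf Proof.} By Lemma \ref{cyclelem}, the set given by Theorem \ref{transfertheo} for $K=4m$ contains no edge.
\qed

\begin{cor}\label{trianglecor}
Every triangle-free graph on $\B_3$ has a subset of type $\om^{\om^3}$ in which every edge is a regular pair with a pattern $3w3$ that is not separated.
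\end{cor}
{\bf Proof.} Apply Theorem \ref{transfertheo} with $K=30$, Lemma \ref{cyclelem} with $m=3$, and Theorem \ref{separatedtheo}.
\qed

\begin{cor}\label{decidecor}
The $(H,K)$-realizable patterns form a regular language, effectively in $n$, $H$ and $K$. It is therefore decidable whether every pattern is $(H,K)$-realizable, and in that case $\om^{\om^n}\to(\om^{\om^n},H)^2$.
\end{cor}
{\bf Proof.} The schedules with a given skeleton $S$ form a regular language. Projection to an edge $e$ is computed by a finite transducer, so their projections form a regular language $L_{S,e}$. By Lemma \ref{recombinationlem}, the patterns realized with skeleton $S$ are exactly the members of $\bigcap_eL_{S,e}$. Take the union over the finitely many skeletons arising from at most $K$ runs. The last assertion follows from Theorem \ref{transfertheo}.
\qed

\section{Conclusion and outlook}

Together with \cite{Ch,Sch,Da}, Corollary \ref{cyclecor} decides $\om^{\om^n}\to(\om^{\om^n},C_m)^2$ for all finite $n\ge1$ and $m\ge3$ except $n=m=3$. In the remaining case, Corollary \ref{trianglecor} confines a counterexample to patterns with two adjacent high positions at or before the block of $t$, or at or after the block of $t'$. Our proof needs separation to provide low resting positions between blocks, and we have no complete treatment of the patterns that lack them. By Corollary \ref{decidecor}, if all these patterns can be realized with a uniformly bounded number of runs, then a finite computation will prove that $\om^{\om^3}$ is a partition ordinal.

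\begin{thebibliography}{9}
\bibitem{Ch} C.~C.~Chang, A partition theorem for the complete graph on $\om^\om$, {\it J. Combin. Theory Ser. A} 12 (1972), 396--452.
\bibitem{Da} C.~Darby, Negative partition relations for ordinals $\om^{\om^\alpha}$, {\it J. Combin. Theory Ser. B} 76 (1999), 205--222.
\bibitem{EM} P.~Erd\H{o}s and E.~C.~Milner, A theorem in the partition calculus, {\it Canad. Math. Bull.} 15 (1972), 501--505; corrigendum, 17 (1974), 305.
\bibitem{GL} F.~Galvin and J.~A.~Larson, Pinning countable ordinals, {\it Fund. Math.} 82 (1974/75), 357--361.
\bibitem{HL} A.~Hajnal and J.~A.~Larson, Partition relations, in {\it Handbook of Set Theory}, Springer, 2010, 129--213.
\bibitem{J} X.~Jiang, Refutation of directed three-cursor scheduling conjectures related to Erd\H{o}s Problem \#592, arXiv:2612.25518, 2026.
\bibitem{La} J.~A.~Larson, A short proof of a partition theorem for the ordinal $\om^\om$, {\it Ann. Math. Logic} 6 (1973), 129--145.
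\bibitem{Sch} R.~Schipperus, Countable partition ordinals, {\it Ann. Pure Appl. Logic} 161 (2010), 1195--1215.
\bibitem{Sp} E.~Specker, Teilmengen von Mengen mit Relationen, {\it Comment. Math. Helv.} 31 (1957), 302--314.
\end{thebibliography}

\end{document}
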